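\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Conf}{\mathrm{Conf}}

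\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{remark}{Remark}

\title{\sffamily\bfseries Counting failures of the Hasse norm principle\\ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any finite group and let $q$ be a fixed, sufficiently large prime power coprime to $\#G$. We prove an asymptotic formula for the number of regular $G$-extensions of $\F_q(t)$ that fail the Hasse norm principle, ordered by discriminant or by any other weighting of the ramified places. We deduce a version for all finite groups of the density theorems of Koymans--Rome \cite{KR}. Both results come from an asymptotic formula for $G$-extensions with a condition on the decomposition group at every place.
\end{abstract}

\section{Introduction}
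A finite separable extension $K/k$ of global fields satisfies the \emph{Hasse norm principle} (HNP) if each element of $k^\times$ that is the norm of an idele of $K$ is the norm of an element of $K$. Hasse proved this for cyclic extensions and found a biquadratic counterexample, so one would like to know how many extensions with a given Galois group are counterexamples.

For an abelian group $A$ and a number field $k$, Frei--Loughran--Newton \cite{FLN} showed that the counterexamples have density zero in the ordering by discriminant exactly when $A/A[\ell]$ is cyclic, where $\ell$ is the least prime factor of $\#A$. Koymans--Rome \cite{KR} proved that the density always exists. When it is zero, the size of the exceptional set has been found for certain abelian groups in \cite{Rome, KR2}. Among non-abelian groups, $D_4$ was studied by Macedo, and $S_4$ and $S_5$ by Newton and Varma; see the account in \cite[Section 1]{DNTW}. Over function fields, Deopurkar--Newton--Thatte--Winter \cite{DNTW} recently treated $A_4$-quartic extensions with discriminant of degree $2n$. They showed that the proportion of failures is $O(n^{-1/3})$, provided that one first lets the constant field grow. Our aim is to obtain an asymptotic formula for every finite group, over a fixed constant field.

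Let $k = \F_q(t)$ and let $G \neq 1$ be a finite group of order coprime to $q$. By a \emph{$G$-extension} we mean a continuous homomorphism $\varphi: G_k \to G$ that remains surjective over $\overline{\F}_q(t)$. Let $\cC$ be the set of classes of $G - \{1\}$ under conjugation and $g \mapsto g^q$. The generators of inertia attach a class $c_v \in \cC$ to each ramified place $v$. Given any function $\wt: \cC \to \Z_{\geq 1}$, we put
\[
h(\varphi) := \sum_{v \text{ ramified}} \wt(c_v) \deg v, \qquad a := \min_c \wt(c), \qquad \cC_0 := \{c \in \cC : \wt(c) = a\}.
\]
For example, $h$ may be the degree of the discriminant in any faithful permutation representation, or the degree of the branch locus. For each $c \in \cC$ we fix $g_c \in c$ and set
\[
C_c := \{g_c^{q^i} : i \geq 0\}, \qquad V_c := \{\gamma \in G : \gamma g_c \gamma^{-1} \in C_c\}.
\]
A \emph{family} is a set $\cD$ of subgroups of $G$ that is closed under conjugation and contains all cyclic subgroups. We define the positive rational numbers
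\[
z_c(\cD) := \frac{\#\{\gamma \in V_c : \langle g_c, \gamma \rangle \in \cD\}}{\# V_c}, \qquad b(\cD) := \sum_{c \in \cC_0} z_c(\cD).
\]

Now fix a subgroup $H \subseteq G$. We say that $\varphi$ satisfies the HNP if the fixed field of $\varphi^{-1}(H)$ does. Put $\widehat{T} := \Z[G/H]/\Z$, and let $\fX$ be the finite group of classes in $H^2(G, \widehat{T})$ that vanish on all cyclic subgroups. If $\fX = 0$, then the HNP always holds. For $\beta \in \fX$, let $\cD_\beta$ be the family of subgroups on which $\beta$ vanishes.

In the following theorems, $q_0(G)$ is a constant depending only on $G$, and $M := a (\#G)^2 d_0$, where $d_0$ is the order of $q$ modulo $\#G$.

\begin{theorem}
\label{tFail}
Let $q \geq q_0(G)$ be coprime to $\#G$. Suppose that $\fX \neq 0$ and put $b^* := \max_{\beta \neq 0} b(\cD_\beta)$. Then there is a non-zero function $\kappa^*: \Z/M\Z \to \mathbb{R}_{\geq 0}$ such that, as $n \to \infty$,
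\[
\#\{\varphi \ G\textup{-extension} : h(\varphi) = n, \ \varphi \textup{ fails the HNP}\} = (\kappa^*(n) + o(1)) \, q^{n/a} n^{b^* - 1}.
\]
\end{theorem}

We can also say when the failures have positive density. Let $\fX_{\min}$ be the group of $\beta \in \fX$ that vanish on $\langle g_c, \gamma \rangle$ for all $c \in \cC_0$ and $\gamma \in V_c$. Define $\fX_{\mathrm{all}} \subseteq \fX_{\min}$ in the same way with $\cC$ in place of $\cC_0$.

\begin{theorem}
\label{tDensity}
Let $q \geq q_0(G)$ be coprime to $\#G$. Let $n$ run through a residue class modulo $M$ that contains $h(\varphi)$ for some $G$-extension $\varphi$. Then
\begin{equation}
\label{eLimit}
\lim_{n \to \infty} \frac{\#\{\varphi \ G\textup{-extension} : h(\varphi) = n, \ \varphi \textup{ satisfies the HNP}\}}{\#\{\varphi \ G\textup{-extension} : h(\varphi) = n\}}
\end{equation}
exists. It equals $1$ if $\fX_{\min} = 0$, and it equals $0$ if $\fX_{\mathrm{all}} \neq 0$. In all other cases it is positive, and it lies in $(0,1)$ for at least one residue class.
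\end{theorem}

Both results are consequences of the following counting theorem. We write $D_v$ for a decomposition group of $\varphi$ at $v$.

\begin{theorem}
\label{tMain}
Let $q \geq q_0(G)$ be coprime to $\#G$ and let $\cD$ be a family. Then there is a non-zero function $\kappa_\cD: \Z/M\Z \to \mathbb{R}_{\geq 0}$ such that
\[
Z(n, \cD) := \#\{\varphi \ G\textup{-extension} : h(\varphi) = n, \ D_v \in \cD \ \forall v\} = (\kappa_\cD(n) + o(1)) \, q^{n/a} n^{b(\cD) - 1}.
\]
Moreover, $\kappa_\cD(n) > 0$ whenever $Z(n, \cD) > 0$.
\end{theorem}

If $G = A$ is abelian, $H = 1$ and $h$ is the degree of the discriminant, then $\fX_{\mathrm{all}} = 0$ and $\fX_{\min}$ is dual to $\wedge^2(A/A[\ell])$. Theorem \ref{tDensity} then gives the same dichotomy as \cite{KR}. For biquadratic extensions, Theorem \ref{tFail} gives the order $q^{n/2} n^{1/2}$, in agreement with \cite{Rome}. For $A_4$-quartic extensions, $z_c(\cD_\beta)$ is $1/2$ for the involutions and $1$ for the $3$-cycles. The proportion studied in \cite{DNTW} therefore decays like $n^{-1/2}$ for fixed $q$. For any $m \geq 4$, the $S_m$-extensions of degree $m$ with discriminant of degree $n$ whose Galois closure fails the HNP number $(\kappa^*(n) + o(1)) q^n n^{-1/2}$. Taking $\cD = \bigcap_\beta \cD_\beta$ in Theorem \ref{tMain} counts the extensions whose norm one torus satisfies weak approximation, which is the problem solved for abelian extensions of $\mathbb{Q}$ in \cite{KR2}.

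When $\cD$ contains all subgroups, Theorem \ref{tMain} is a form of Malle's conjecture. Here Ellenberg--Tran--Westerland \cite{ETW} gave an upper bound, Landesman--Levy \cite{LL1} found the order of magnitude, and Santens proved the asymptotic formula with its leading constant (see \cite[Section 1]{DNTW}). These works count points on Hurwitz spaces. For a general family, $b(\cD)$ is a fraction of the kind met by Serre \cite{Serre} and Loughran--Smeets \cite{LS}, and $Z(n, \cD)$ is not a point count of this sort. As observed in \cite{DNTW}, the failures form the image of the rational points of a cover of Hurwitz space, and the fibres are large.

We proceed by comparing the Hurwitz space with its largest quotient that stays \'etale when branch points collide. The theorems of Landesman--Levy \cite{LL1, LL2} give a mean square bound for the difference, which is strong enough to survive the insertion of our local conditions. The quotient is governed by an abelian group, and we count on it by the Selberg--Delange method. Several ideas are borrowed. Marking points above the branch locus is done for $A_4$ in \cite{DNTW}. The M\"obius function is treated as a sign twist, as in the work of Ellenberg--Shusterman \cite{ES}. Our braid moves are those of Conway and Parker \cite[Appendix]{FV}. Finally, we follow \cite{KR} in fixing a quotient extension and applying dominated convergence.

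\begin{remark}
We prove nothing over number fields, where even the existence of $G$-extensions is open. We also do not treat small $q$, wild ramification or extensions of the constant field.
\end{remark}

\subsection*{Notation}
We put $e := \#G$, $E := e^2$ and $M_0 := E d_0$, so that $M = aM_0$. We fix a compatible system of roots of unity in $\overline{\F}_q$, which gives each tame inertia group a generator. Elements of $\cC$ are called \emph{colours}. We write $I_c := \langle g_c \rangle$ and $W_c := V_c/I_c$, and $d_c$ for the number of conjugacy classes in $c$; it divides $d_0$. Polynomials are monic, $P$ is always irreducible, and $\omega$ counts prime factors. Implied constants may depend on $G$, $q$ and $\wt$. Every lower bound that we impose on $q$ depends only on $G$. We identify $\overline{\mathbb{Q}}_\ell$ with $\C$ for an auxiliary prime $\ell$, and we embed the Witt vectors of $\overline{\F}_q$ in $\C$.

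\section{Ingredients}
The HNP is a condition on decomposition groups.

\begin{lemma}
\label{lCriterion}
A $G$-extension fails the HNP if and only if there is a non-zero $\beta \in \fX$ with $D_v \in \cD_\beta$ for all $v$.
\end{lemma}

\begin{proof}
The obstruction is the Tate--Shafarevich group of the norm one torus. By Tate--Nakayama duality it is dual to the kernel of $H^2(G, \widehat{T}) \to \prod_v H^2(D_v, \widehat{T})$; see \cite[Section 6.3]{PR}, and \cite[Section 2.1]{DNTW} for references in positive characteristic. This kernel lies in $\fX$ by Chebotarev's theorem.
\end{proof}

For us, a \emph{rack} is a finite set $\cX$ of \emph{letters}, with an action of a finite group $\Gamma$ and a map $\partial: \cX \to \Gamma$ satisfying $\partial(\gamma x) = \gamma (\partial x) \gamma^{-1}$. Its \emph{components} are the orbits of $\langle \partial \cX \rangle$. The braid group acts on words in $\cX$, a half twist acting on adjacent letters by
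\[
(x, y) \mapsto (\partial x \cdot y, \, x).
\]
An orbit $\Omega$ defines a connected cover of a configuration space of points in $\C$, whose rational homology we denote by $H_i(\Omega)$. All words in $\Omega$ generate the same subrack. Our main input is the following.

\begin{theorem}[{\cite[Theorem 1.4.1]{LL1}, \cite[Theorem 1.4.6]{LL2}}]
\label{tLL}
Let $\cY$ be a component of a rack $\cX$. There is a constant $C$ with the following properties. Let $i \geq 0$, and consider the words that generate $\cX$ and have a prescribed number of letters in each component, this number being greater than $C(i+1)$ for $\cY$.
\begin{enumerate}
\item[(a)] Appending a letter of $\cY$ induces an isomorphism on $\bigoplus_\Omega H_i(\Omega)$, the sum being over all orbits of such words.
\item[(b)] Let $\Omega$ be one of these orbits, and let $\overline{\Omega}$ be its image in the set of words in the quotient rack $\langle \partial \cY \rangle \backslash \cX$. Then $H_i(\Omega) \to H_i(\overline{\Omega})$ is an isomorphism.
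\end{enumerate}
\end{theorem}

Let $O$ be the ring of Witt vectors of $\F_q$.

\begin{lemma}
\label{lTrace}
Let $\cX$ be a rack, partitioned into $\Gamma$-stable subsets called types, and let $q$ be large in terms of $\cX$. Let $\Conf$ be the configuration space over $O$ of $m$ points of $\A^1$, with a prescribed number of each type. Let $\cF$ be a lisse sheaf on $\Conf$ with finite monodromy, which over $\C$ is a direct summand of the permutation local system on words. If $H_i(\Conf(\C), \cF) = 0$ for all $i < i_0$, where $i_0 \geq 0$, then
\[
\sum_{f \in \Conf(\F_q)} \mathrm{tr}(\Frob_f \mid \cF) \ll_\cX (m+1)^{O_\cX(1)} q^{m - i_0/4}.
\]
\end{lemma}

\begin{proof}
Sort the words by the subrack they generate and by the number of letters in each of its components. There are $(m+1)^{O(1)}$ cases. In each case, Theorem \ref{tLL}(a) lets us compute $H_i$ with words of length $m' = O(i+1)$. The Fox--Neuwirth cell structure bounds the resulting dimension by $(2\#\cX)^{m'}$. Hence $\dim H_i(\Conf(\C), \cF) \ll (m+1)^{O(1)} C^i$ for some $C = C(\cX)$.

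By the comparison theorem \cite[Proposition 7.7]{EVW}, applied to a Galois cover trivialising $\cF$, and by Poincar\'e duality, this is also the dimension of $H_c^{2m-i}(\Conf_{\overline{\F}_q}, \cF)$. The trace formula and Deligne's bound give the estimate $(m+1)^{O(1)} \sum_{i \geq i_0} C^i q^{m - i/2}$, which suffices if $q \geq (2C)^4$.
\end{proof}

We next recall the basic facts on Hurwitz spaces; see \cite[Expos\'e XIII]{SGA}, \cite{RW} and \cite[Section 2]{LL1}. Fix a homomorphism $\varphi_\infty: G_{k_\infty} \to G$; there are finitely many. Consider $G$-covers of $\mathbb{P}^1$ that are \'etale outside $\infty$ and $m$ given points of $\A^1$, together with an isomorphism with $\varphi_\infty$ over the Laurent series field at $\infty$. They are parametrised by a finite \'etale cover of the configuration space over $O$. Its complex fibre is the set of $m$-tuples in $G$ with a prescribed product. Its $\F_q$-points correspond to the homomorphisms $G_k \to G$ that restrict to $\varphi_\infty$ and are unramified at the remaining finite places.

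\begin{lemma}
\label{lHom}
Let $\Gamma^0$ be a normal subgroup of a finite group $\Gamma$. Let $q$ be coprime to $\#\Gamma^0$ and large in terms of $\Gamma$. For squarefree $s$, let $\tau_\Gamma(s)$ be the number of homomorphisms $\pi_1(\A^1_{\F_q} - \{s = 0\}) \to \Gamma$ that send the geometric fundamental group into $\Gamma^0$. Then $\sum_{\deg s = r} \tau_\Gamma(s) \ll_\Gamma q^r (r+1)^{O_\Gamma(1)}$.
\end{lemma}

\begin{proof}
Once the restriction at $\infty$ is fixed, we are counting the $\F_q$-points on a twist of a Hurwitz space for $\Gamma^0$. Apply Lemma \ref{lTrace} with $\cX = \Gamma^0$ and $i_0 = 0$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{tMain}}{Proof of the counting theorem}}
Fix $\cD$ and $\varphi_\infty$, and write $z_c := z_c(\cD)$. A \emph{decorated polynomial} $\bff$ consists of pairwise coprime squarefree polynomials $(f_c)_{c \in \cC}$ and an element $w_P \in W_c$ for each $P \mid f_c$. We write $\int \cdots d\bff$ for the sum over the $f_c$ of prescribed degrees $n_c$, combined with the average over the $w_P$. This is the groupoid sum over the $\F_q$-points of the stack
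\[
\cS := \Big[ \mathrm{PConf} \Big/ \prod_c W_c \wr S_{n_c} \Big].
\]
Here $\mathrm{PConf}$ is the space of distinct labelled points of $\A^1$, with $n_c$ labels of colour $c$, and the groups $W_c$ act trivially on it. We put $1_\cD(\bff) := 1$ if $\langle I_c, w_P \rangle \in \cD$ for all $c$ and all $P \mid f_c$, and $1_\cD(\bff) := 0$ otherwise.

A \emph{framing} of a $G$-cover at a branch point of colour $c$ is a point above it whose inertia generator lies in $C_c$. The framings form a $W_c$-torsor. Hence the Hurwitz space of geometrically connected covers with $n_c$ finite branch points of colour $c$ is a finite \'etale cover $\Phi \to \cS$, whose fibres consist of framed covers. Over $\C$ a framed cover is a \emph{labelled word}: each label occurs once, and a label of colour $c$ carries a letter from
\[
X_c := C_c \times G/I_c, \qquad \partial(g, \gamma I_c) := \gamma g \gamma^{-1}.
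\]
The elements $\partial x$ generate $G$ and have a prescribed product, and braids move labels along with letters. The group $G$ acts on the second factor of $X_c$. The group $W_c$ changes the framing by $w \cdot (g, \gamma I_c) = (wgw^{-1}, \gamma w^{-1} I_c)$. Note that $\#X_c \leq e$ and $\partial x \cdot x = x$.

Now let $\cM \subseteq \cC$ be non-empty, and let $N$ be the normal subgroup of $G$ generated by the classes in $\cM$. Labels and letters with colour in $\cM$ are called \emph{mobile}. Define $\cS^+ \supseteq \cS$ by allowing mobile points to coincide with each other. The kernel $\cT$ of the induced map on topological fundamental groups is normally generated by the full twists of two mobile points. We set
\[
Q := \Phi/\cT.
\]
This is the largest quotient of $\Phi$ that is unramified along the new divisors, so it is defined over $O$. By purity of the branch locus, it extends to a finite \'etale cover of $\cS^+$. We write $\Phi(\bff)$ and $Q(\bff)$ for the numbers of Frobenius-fixed points above $\bff$. Both are taken to be $0$ on products that are not squarefree.

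From now on $\bff$ has colours in $\cM$ and degrees $\bn = (n_c)_{c \in \cM}$, with $|\bn| := \sum_c n_c$. The letter $\bs$ denotes a decorated polynomial with colours outside $\cM$ and total degree $r$. Define
\[
\Sigma(\bn, \bs) := \int 1_\cD(\bff) \Phi(\bff \bs) \, d\bff, \qquad \Sigma^0(\bn, \bs) := \int 1_\cD(\bff) Q(\bff \bs) \, d\bff.
\]
Then $\int 1_\cD(\bs) \Sigma(\bn, \bs) \, d\bs$ counts the $G$-extensions that restrict to $\varphi_\infty$, have the prescribed degree in each colour, and satisfy $D_v \in \cD$ at all finite places. Steps 1 to 4 prove the following proposition, and Step 5 deduces the theorem.

\begin{proposition}
\label{pKey}
\begin{enumerate}
\item[(A)] If $n$ is large, $|\bn| + r \leq n$ and $\min_c n_c \geq (\log n)^4$, then for every $B > 0$
\[
\int |\Sigma(\bn, \bs) - \Sigma^0(\bn, \bs)| \, d\bs \ll_B q^{|\bn| + r} n^{-B}.
\]
\item[(B)] If $\min_c n_c$ is large in terms of $G$, then
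\[
\int \Sigma^0(\bn, \bs) \, d\bs \ll (r+1)^{O(1)} q^{|\bn| + r} \prod_{c \in \cM} n_c^{z_c - 1}.
\]
\item[(C)] For fixed $\bs$, there is a function $\lambda_\bs: (\Z/M_0\Z)^\cM \to \mathbb{R}_{\geq 0}$ such that, as $\min_c n_c \to \infty$,
\[
\Sigma^0(\bn, \bs) = (\lambda_\bs(\bn) + o(1)) \, q^{|\bn|} \prod_{c \in \cM} n_c^{z_c - 1}.
\]
We have $\lambda_\bs(\bn) > 0$ whenever $\Sigma(\bn, \bs) > 0$. If $\cM = \cC$ and $\varphi_\infty$ is trivial, then $\lambda_1(\mathbf{0}) > 0$.
\end{enumerate}
\end{proposition}

\subsection*{Step 1: Monodromy}
Let $n_0$ be large in terms of $G$. The \emph{class} of a letter $x$ is the conjugacy class of $\partial x$. A set $R$ of mobile labels is \emph{rich} for a word if each conjugacy class contained in a colour of $\cM$ occurs at least $n_0$ times among the letters with labels in $R$. It is \emph{balanced} if the $d_c$ classes in each colour $c$ occur equally often. Both properties are invariant under braids. Frobenius permutes the classes in a colour cyclically, so the roots of a polynomial over $\F_q$ are balanced at any Frobenius-fixed point of $\Phi$ or $Q$.

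A \emph{cluster} is a run of equal letters whose length is a multiple of $e$. We use three elementary moves.
\begin{itemize}
\item Two adjacent letters can be interchanged so that a chosen one of them is unchanged. In particular, equal letters can be gathered into a cluster. We always gather one spare copy as well, so that the letters outside the cluster still generate $G$.
\item A cluster can slide past any letter without changing either of them.
\item Looping a cluster around a letter $y$ translates the cluster by $\partial y$ and changes nothing else. So a cluster can be translated by any element of $G$.
\end{itemize}
Let $\cT_R \subseteq \cT$ be generated by the conjugates of the full twists of two mobile points, at least one of which has its label in $R$.

\begin{lemma}
\label{lRich}
If $R$ is rich for a word $z$, then $\cT_R z = \cT z$.
\end{lemma}

\begin{proof}
Since richness is invariant under braids, it suffices to show that $\tau z \in \cT_R z$ when $\tau$ is the full twist of two adjacent mobile letters $x, y$ with labels outside $R$. The truth of this assertion is unaffected if we apply to $z$ an element of $\cT_R$, or a braid in which $x$ and $y$ travel together.

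Gather a cluster of $e$ letters $x'$ with labels in $R$ and with the same class as $x$. Translate it so that $\partial x' = \partial x$, and slide it to the left of $x$. This is allowed, because a loop of the cluster around $x$ or $y$ alone lies in $\cT_R$. Keeping these letters together, produce in the same way a cluster to the right of $y$ with $\partial y' = \partial y$. The word now contains adjacent blocks $(x', \dots, x', x)$ and $(y, y', \dots, y')$ of length $e$. In each block the elements $\partial(\cdot)$ have trivial product, so the full twist of one block around the other fixes the word. This braid is a product of full twists, one for each pair of letters from the two blocks. One factor is $\tau$ and the others lie in $\cT_R$.
\end{proof}

Fix $\bs$, and let $U$ be the complement in $\A^1$ of its roots. Let $\Pi$ be the tame fundamental group of $U$, and let $\Pi^0$ be the kernel of $\deg: \Pi \to \widehat{\Z}$. Above $\bs$, the cover $Q$ is finite \'etale over $[U^{|\bn|}/\prod_{c \in \cM} W_c \wr S_{n_c}]$. It lifts to characteristic zero, so it is tame. By the K\"unneth formula, its fibre is a finite set with an action of the group
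\[
\GG \subseteq \prod_{c \in \cM} (\Pi \times W_c) \wr S_{n_c}
\]
of elements whose coordinates all have the same degree. Let $\GG^0$ be the subgroup of degree zero. Concretely, the fibre consists of the labelled words that have the mobile letters first and the others in a fixed order, modulo $\cT$ and braids of the mobile letters. A copy of $\Pi^0$ drags one point around $U$, and $S_{n_c}$ permutes the labels.

Dividing a framed cover by $N$ gives a $G/N$-cover $\psi$ that is \'etale over $U$. For each mobile label it also gives a point of
\[
\overline{X}_c := N \backslash X_c = C_c \times G/N,
\]
which is the fibre of a finite \'etale cover of $U$. These data are unchanged by $\cT$. Frobenius-fixed points occur only when $\psi$ is defined over $\F_q$, so we let $\psi: \Pi \to G/N$ be a homomorphism that is surjective on $\Pi^0$. Then $\Pi$ acts transitively on $\overline{X}_c$, through $\psi$ on $G/N$ and through the degree on $C_c$. The orbits of $\Pi^0 \times W_c$ on $\overline{X}_c$ correspond to the conjugacy classes $\mathfrak{c} \subseteq c$. Let $\Lambda^0_{\mathfrak{c}}$ be the stabiliser of a point in the orbit belonging to $\mathfrak{c}$, and put
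\[
A := \bigoplus_{c \in \cM} \bigoplus_{\mathfrak{c} \subseteq c} (\Lambda^0_{\mathfrak{c}})^{\mathrm{ab}}/E.
\]
This group is finite. For $\by \in \prod_c \overline{X}_c^{\,n_c}$, write $Q_{\psi, \by}$ for the part of the fibre above $\psi$ and $\by$. The balanced $\by$ form one $\GG^0$-orbit. For such $\by$, the stabiliser $\GG^0_\by$ is conjugate to $\prod_{\mathfrak{c}} \Lambda^0_{\mathfrak{c}} \wr S_{n_c/d_c}$, and so it surjects naturally onto $A$.

\begin{lemma}
\label{lAbelian}
Suppose that $\min_c n_c \geq e n_0$ and that $\by$ is balanced. Then $\GG^0_\by$ acts on $Q_{\psi, \by}$ through $A$. There are $O_G(1)$ orbits in which the non-mobile letters lie in prescribed $N$-orbits.
\end{lemma}

\begin{proof}
We first claim that, if two mobile letters $x, y$ lie in the same $N$-orbit, then exchanging their labels does not change the point of $Q$. We may assume that they are adjacent. The claim says that exchanging the labels agrees with the half twist modulo $\cT$. This holds if $x = y$, and it is unaffected by elements of $\cT$ and by braids in which $x$ and $y$ travel together.

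Write $x = g_1 \cdots g_j y$, with each $g_i$ in a colour of $\cM$. Gathering a cluster from the other letters translates $x$ and $y$ by a common element, so it preserves $j$ and the classes of the $g_i$. We may therefore place to the right of $y$ a cluster of letters $y'$ with $\partial y \, \partial y' \, (\partial y)^{-1} = g_j$. The full twist of $y$ with its neighbour replaces $y$ by $g_j y$. The claim follows by induction on $j$.

After conjugating, we may suppose that each coordinate of $\by$ depends only on its class. By the claim, the symmetric groups in $\GG^0_\by$ act trivially. So an element $\theta \in \Lambda^0_{\mathfrak{c}}$ acts in the same way in every coordinate of class $\mathfrak{c}$. As distinct coordinates commute, the action is abelian. Furthermore, $\theta^e$ acts as $\theta$ applied to each letter of a cluster of length $e$. This drags the cluster around a loop and changes its framing. It thus replaces the letter $x$ of the cluster by $\gamma w x$, where $w \in W_c$ and $\gamma \in G$ depend only on $\theta$ and the other letters, and it changes nothing else. Repeating $e$ times gives the identity, so $\theta^E$ acts trivially.

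For the last assertion we count $\GG^0$-orbits of balanced words. Twisting with one letter of a suitable cluster translates a non-mobile letter by any generator of $N$, as above. The mobile letters can then be brought back to the front without changing the non-mobile ones. So we may fix all non-mobile letters. Next, as long as some mobile letter occurs more than $e$ times, split off a cluster of length $e$. Move each cluster, using $G \times W_c$, to a standard letter in its class. The orbit is now determined by the remaining mobile letters, and their number is bounded in terms of $G$.
\end{proof}

\subsection*{Step 2: Cancellation}
The function $\Delta := \Phi - Q$ is the trace function of the kernel $\cE$ of the map $\C[\Phi] \to \C[Q]$ of permutation sheaves. In the next lemma it is essential that $L$ may be much smaller than $n$.

\begin{lemma}
\label{lMeanSquare}
For each $c \in \cM$, choose an irreducible character $\rho_c$ of $W_c$ and a sign $\epsilon_c$. Let $\bu$ range over the decorated polynomials with colours in $\cM$ and prescribed degrees, each at least $L$. Put
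\[
\xi(\bu) := \prod_{c \in \cM} \prod_{P \mid u_c} \epsilon_c \rho_c(w_P).
\]
Let $\bmm$ range over the decorated polynomials of any prescribed degrees, where the total degrees satisfy $\deg \bu + \deg \bmm \leq n$. Then there is $\delta = \delta(G) > 0$ such that
\[
\int \Big| \int \xi(\bu) \Delta(\bu \bmm) \, d\bu \Big|^2 d\bmm \ll n^{O(1)} q^{2 \deg \bu + \deg \bmm - \delta L}.
\]
\end{lemma}

\begin{proof}
Expand the square, with variables $\bu$ and $\bu'$. Put $t_{cc'} := \gcd(u_c, u'_{c'})$, and write
\[
u_c = v_c \prod_{c'} t_{cc'}, \qquad u'_{c'} = v'_{c'} \prod_c t_{cc'}.
\]
We fix all degrees, at the cost of a factor $n^{O(1)}$. The polynomials $v_c, v'_c, t_{cc'}, m_c$ are pairwise coprime, so they define a point of a configuration space of dimension $2\deg \bu + \deg \bmm - \sum \deg t_{cc'}$.

Up to a constant sign, $\xi$ is the character of the representation $\bigotimes_c \rho_c^{\otimes \deg u_c}$ of a product of wreath products, twisted by the sign character for each $c$ with $\epsilon_c = -1$. After averaging over decorations, we are therefore summing the traces on a sheaf $\cF$. It consists of the invariants of $(\cE \otimes \xi) \otimes (\cE \otimes \overline{\xi})$ under all the groups $W_c$. We call $\bu \bmm$ and $\bu' \bmm$ the first and second cover. We may replace $\cF$ by the summand on which the roots of each $v_c$ are balanced, since Frobenius permutes the other summands without fixing any.

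We now exhibit $\cF$ as in Lemma \ref{lTrace}. Let $\widetilde{X}_c := X_c \times \Z/2\Z$. The group $\widetilde{G} := G \times (\Z/2\Z)^\cM$ acts on it, the basis vector $\mathbf{e}_c$ flipping the extra bit and the other basis vectors acting trivially. Put $\partial(x, \ast) := (\partial x, \mathbf{e}_c)$. Define a rack $\cX$ with group $\widetilde{G} \times \widetilde{G}$, one factor for each cover, by taking
\[
\widetilde{X}_c, \qquad \widetilde{X}_c, \qquad \widetilde{X}_c \times \widetilde{X}_{c'}, \qquad X_c \times X_c
\]
as the letters of types $v_c$, $v'_c$, $t_{cc'}$ and $m_c$ respectively. The parity of the sum of the bits on $u_c$ changes exactly when two strands of $u_c$ cross, so the bits supply the sign twists. Tensoring with $\rho_c$ and taking $W_c$-invariants amounts to applying a fixed idempotent of $\C[W_c]$ to each letter concerned. Thus $\cF$ is a summand of $\bigoplus_\Omega \C[\Omega]$, where $\Omega$ runs over the orbits of words in $\cX$ for which the first cover is connected and the $v_c$ are balanced.

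If $\sum \deg t_{cc'} \geq L/2$, or if $L$ is bounded, then Lemma \ref{lTrace} with $i_0 = 0$ suffices. Otherwise the set $R$ of roots of the $v_c$ is rich. Let $\widetilde{\cT}_R$ be normally generated by the full twists of a point of $R$ with a mobile point of the first cover. It acts on the first cover as $\cT_R$. It acts trivially on the second cover, which is not branched at $R$, and on $\xi$ and $\overline{\xi}$. By Lemma \ref{lRich}, the sheaf $\cF$ has no non-zero $\widetilde{\cT}_R$-invariants.

Fix $\Omega$ and let $\cX_\Omega$ be the subrack that it generates. For each conjugacy class $\mathfrak{c} \subseteq c \in \cM$, some component $\cY_{\mathfrak{c}}$ of $\cX_\Omega$, made of letters of type $v_c$ and class $\mathfrak{c}$, contains $\gg_G L$ letters of the word. Since the first cover is connected, $\partial \cY_{\mathfrak{c}} = \mathfrak{c} \times \{\mathbf{e}_c\}$ inside the first factor $\widetilde{G}$. Let $\Gamma_1$ be the group generated by all these sets, and let $\overline{\Omega}$ be the image of $\Omega$ in the words in $\Gamma_1 \backslash \cX_\Omega$. Applying Theorem \ref{tLL}(b) to the $\cY_{\mathfrak{c}}$ in turn, we find $\delta' = \delta'(G) > 0$ such that
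\[
H_i(\Omega) \cong H_i(\overline{\Omega}) \quad \text{for } i < \delta' L.
\]

Let $x$ be a letter with label in $R$. Then $\partial x$ lies in $\Gamma_1$ and acts on $x$ by flipping its bit. As $\Gamma_1$ projects onto $N$, it follows that $\Gamma_1 x = (N \times (\Z/2\Z)^\cM) x$. So a full twist of $x$ with a mobile letter of the first cover changes neither letter modulo $\Gamma_1$. In other words, $\widetilde{\cT}_R$ acts trivially on $\overline{\Omega}$.

Consequently $\cF$ lies in $\bigoplus_\Omega \ker(\C[\Omega] \to \C[\overline{\Omega}])$. The monodromy is finite, so $\cF$ is a summand of this sum and each kernel is a complement to $\C[\overline{\Omega}]$. Hence $H_i(\cF) = 0$ for $i < \delta' L$, and Lemma \ref{lTrace} completes the proof.
\end{proof}

We can now prove (A). It suffices to bound $\iint \eta(\bs) 1_\cD(\bff) \Delta(\bff \bs) \, d\bff \, d\bs$ for an arbitrary function $\eta$ with $|\eta| \leq 1$. Take $L := \lceil (\log n)^2 \rceil$. By Rankin's trick, the number of $f_c$ without a prime factor of degree at least $2L$ is $\ll q^{n_c} \exp(-n_c/2L) L^{O(1)}$. Lemma \ref{lTrace} gives $\iint \Delta^2 \ll n^{O(1)} q^{|\bn| + r}$, so these $f_c$ are negligible by Cauchy--Schwarz.

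For the other $f_c$ we use Ramar\'e's identity
\[
1_\cD(f_c) = \sum_{\substack{P \mid f_c \\ \deg P \geq 2L}} 1_\cD(P) \cdot \frac{1_\cD(f_c/P)}{1 + \#\{P' \mid f_c/P : \deg P' \geq 2L\}}.
\]
Expand $1_\cD(P)$, which is a class function of $w_P$, in irreducible characters $\rho$ of $W_c$, and extend each $\rho$ multiplicatively. For squarefree decorated $f$ we have
\[
1_{f \text{ irreducible}} \cdot \rho(f) \deg f = \sum_{f = f_1 f_2} \mu(f_1) \rho(f_1) \cdot \rho(f_2) \deg f_2.
\]
We insert this for the variable $P$ and fix the degrees of $f_1$ and $f_2$. One of the two has degree at least $L$, and we call it $u_c$. Doing so for every $c \in \cM$ leaves $n^{O(1)}$ expressions of the shape
\[
\int \alpha(\bmm) \int \xi(\bu) \Delta(\bu \bmm) \, d\bu \, d\bmm \quad \text{with} \quad \alpha(\bmm) \ll 2^{\omega(\bmm)}.
\]
By Cauchy--Schwarz and Lemma \ref{lMeanSquare}, each is $\ll n^{O(1)} q^{|\bn| + r - \delta L/2}$. This proves (A).

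\subsection*{Step 3: The main term}
Fix $\bs$ and $\psi$. Let $\Lambda_c$ be the stabiliser in $\Pi \times W_c$ of a point of $\overline{X}_c$, and let $\Lambda_c^0$ be its degree zero part. Let $\cA_c$ be the group of elements of integer degree in $\Lambda_c/[\Lambda_c, \Lambda_c](\Lambda_c^0)^E$. It is an extension of $d_c\Z$ by a finite group $\cA_c^0$ killed by $E$. We put $\cA := \prod_{c \in \cM} \cA_c$ and $\cA^0 := \prod_{c \in \cM} \cA_c^0$.

A \emph{lifted prime} of colour $c$ is a triple $\fp = (P, w, y)$, where $P$ is a prime of $U$, $w \in W_c$, and $y \in \overline{X}_c$ is fixed by $(\Frob_P, w)$. Conjugating the stabiliser of $y$ to $\Lambda_c$, we obtain from $(\Frob_P, w)$ a class $[\fp] \in \cA_c$. The \emph{mass} of $\fp$ is $1/\#W_c$ if $\langle I_c, w \rangle \in \cD$, and $0$ otherwise. For a product $\ff$ of lifted primes, we add the classes and multiply the masses. We call $\ff$ squarefree if its primes $P$ are distinct.

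The Frobenius element of $\bff$ in $\GG$ has one cycle for each prime $P$, with cycle product $(\Frob_P, w_P)$. Its fixed points $\by$ thus correspond to the lifts $\ff$ of $\bff$, and we write $Q_\ff := Q_{\psi, \by}$. Since $Q$ extends to $\cS^+$, this makes sense even if $\ff$ is not squarefree. The next lemma is a variant of the symmetric power argument from geometric class field theory.

\begin{lemma}
\label{lClass}
Suppose that $\ff$ has degree $\bn$ with $\min_c n_c \geq e n_0$. Then the number of Frobenius-fixed points of $Q_\ff$ depends only on $[\ff] \in \cA$. Denoting it by $m_\psi([\ff])$, we have $m_\psi([\ff]) \ll e^{\omega(\bs)} \#\cA^0$.
\end{lemma}

\begin{proof}
By conjugating in $\GG^0$, we may use the same $\by$ for all $\ff$ of degree $\bn$. The stabiliser $\GG_\by$ is conjugate to a subgroup of $\prod_c \Lambda_c \wr S_{n_c}$. Summing the coordinates therefore gives a homomorphism $\nu$ from its elements of integer degree to $\cA$. This sends the Frobenius element $F$ of $\ff$ to $[\ff]$.

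Conjugation by $F$ permutes cyclically the $d_c$ summands of $A$ belonging to $c$. Its $d_c$-th power acts on each of them as conjugation by an element of degree $d_c$ in the corresponding stabiliser. As $\Lambda_c/\Lambda_c^0$ is procyclic, $\nu$ induces an isomorphism
\[
A/(F-1)A \cong \cA^0.
\]
If $F'$ is another Frobenius element with $\nu(F') = \nu(F)$, then $F'F^{-1}$ maps into $(F-1)A$. By Lemma \ref{lAbelian}, $F$ and $F'$ act on $Q_{\psi, \by}$ by conjugate permutations. This proves the first assertion.

An $F$-stable $A$-orbit is a torsor under a quotient $A'$ of $A$. It has at most $\#(A')^F = \#A'/(F-1)A' \leq \#\cA^0$ fixed points. In such an orbit, the $N$-orbits of the non-mobile letters are determined by those at one root of each prime dividing $\bs$. So there are $\ll e^{\omega(\bs)}$ stable orbits by Lemma \ref{lAbelian}.
\end{proof}

Let $S_\psi(x)$ be the total mass of the squarefree $\ff$ with $[\ff] = x$. For $\min_c n_c \geq e n_0$ we have shown that
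\begin{equation}
\label{eModel}
\Sigma^0(\bn, \bs) = \sum_\psi \sum_{\substack{x \in \cA \\ \deg x = \bn}} S_\psi(x) m_\psi(x).
\end{equation}

Let $\cA^\cD \subseteq \cA$ be generated by the classes of the lifted primes of positive mass. Call $\fp = (P, 1, y)$ \emph{split} if $\psi(\Frob_P) = 1$ and $d_0 \mid \deg P$. Split primes have positive mass. By Chebotarev's theorem, there are many of them in each colour and each large degree divisible by $d_0$. The class $E[\fp]$ depends only on the colour and degree of $\fp$. It follows that $\cA^\cD$ contains the finite index subgroup
\[
\cA' := \{Ex : x \in \cA, \ \deg x \equiv \mathbf{0} \bmod d_0\},
\]
which the degree maps isomorphically onto $(M_0\Z)^\cM$.

\begin{lemma}
\label{lSD}
Uniformly in $\bs$ and $\psi$, we have
\[
\sum_{\deg x = \bn} S_\psi(x) \ll (r+1)^{O(1)} q^{|\bn|} \prod_c n_c^{z_c - 1}.
\]
For fixed $\bs$ and $\psi$, there is $C_\psi > 0$ such that, for $\deg x = \bn$ and $\min_c n_c \to \infty$,
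\[
S_\psi(x) = (C_\psi 1_{x \in \cA^\cD} + o(1)) \, q^{|\bn|} \prod_c n_c^{z_c - 1}.
\]
\end{lemma}

\begin{proof}
For a character $\chi$ of $\cA_c$ of finite order, put
\[
F_\chi(u) := \exp\Big( \sum_{\fp \text{ of colour } c} \mathrm{mass}(\fp) \chi([\fp]) u^{\deg \fp} \Big).
\]
By Chebotarev's theorem, the coefficient of $u^d$ in $\log F_\chi$ is $\theta_\chi(d) q^d/d + O_{\bs, \psi, \chi}(q^{d/2})$, with $\theta_\chi$ periodic. Since $\Pi$ is transitive on $\overline{X}_c$, for each $w$ the element $(\pi, w)$ has one fixed point on average over $\pi \in \Pi$. So $\theta_1$ has mean $z_c$.

The function $\theta_1$ has period $d_0$ and does not depend on $\bs$ or $\psi$. The cover defined by $\psi$ has genus $O(r+1)$. Hence, by Weil's bound, the error term for $\chi = 1$ is
\[
\varepsilon_d \ll d^{-1} q^d \min(1, (r+1) q^{-d/2}).
\]
The $n$-th coefficient of $\exp(\sum_d \theta_1(d) (qu)^d/d)$ is $\ll q^n (n+1)^{z_c - 1}$. Moreover,
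\[
(n - j + 1)^{z_c - 1} \leq (n+1)^{z_c - 1}(1 + j), \qquad \exp\Big( \sum_d |\varepsilon_d| q^{-d} (1 + d) \Big) \ll (r+1)^{O(1)}.
\]
Therefore the $n$-th coefficient of $F_1$ is $\ll (r+1)^{O(1)} q^n (n+1)^{z_c - 1}$. The product of these series over $c$ majorises the generating series of the squarefree $\ff$, which gives the first claim.

In a disc of radius greater than $1/q$, the function $F_\chi$ is a non-vanishing holomorphic function times a finite product $\prod_\zeta (1 - \zeta q u)^{-\alpha_\zeta}$ over roots of unity. The exponent $\alpha_\zeta$ is a weighted sum of the values of $\chi \zeta^{-\deg}$ on the lifted primes of positive mass. Every such value has positive weight, and the weights sum to $z_c$. So $\mathrm{Re}\, \alpha_\zeta < z_c$ unless $\chi \zeta^{-\deg}$ is trivial on all these primes, and in that case $F_\chi(u) = F_1(\zeta u)$.

Now detect a class $x \in \cA_c$ of degree $n$ by choosing one extension $\chi$ of each character of $\cA_c^0$, and apply singularity analysis \cite[Theorem VI.5]{FS}. Each character $\chi'$ of $\cA_c/(\cA_c \cap \cA^\cD)$ arises $d_c$ times as $\chi \zeta^{-\deg}$. It contributes $\overline{\chi'}(x) q^n n^{z_c - 1}$ times a positive constant independent of $\chi'$. All other contributions are of lower order. By orthogonality, the second claim holds for the coefficients of $\exp(\sum_\fp \mathrm{mass}(\fp) [\fp])$.

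To pass to squarefree $\ff$, multiply by $\prod_P (1 + a_P) \exp(-a_P)$, where $a_P := \sum_{\fp \mid P} \mathrm{mass}(\fp)[\fp]$. This series is supported on $\cA^\cD$. It converges absolutely when each $[\fp]$ is replaced by $q^{-2\deg \fp/3}$, and it is positive when each $[\fp]$ is replaced by $q^{-\deg \fp}$. So only the positive constant changes.
\end{proof}

We can now prove (B). By (\ref{eModel}) and the last two lemmas, it remains to show that
\begin{equation}
\label{eClassAverage}
\int e^{\omega(\bs)} \sum_\psi \#\cA^0 \, d\bs \ll q^r (r+1)^{O(1)}.
\end{equation}
Extend each character of $\cA_c^0$ to a homomorphism $\Lambda_c \to \Z/E\Z$ and induce it to a monomial representation of $\Pi \times W_c$. There are $O(1)$ possibilities for the restriction to $W_c$. The restriction to $\Pi$, together with $\psi$, gives a homomorphism to
\[
\Gamma_c := (\Z/E\Z)^{\overline{X}_c} \rtimes (G/N \times \Z/d_0\Z)
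\]
that sends $\Pi^0$ into $(\Z/E\Z)^{\overline{X}_c} \rtimes G/N$. Hence $\sum_\psi \#\cA^0 \ll \tau_\Gamma(s)$, where $\Gamma := \prod_c \Gamma_c$ and $s$ is the product of the polynomials in $\bs$. Each $s$ has at most $e^{\omega(s)}$ colourings, and $\tau_\Gamma^2 = \tau_{\Gamma \times \Gamma}$. So (\ref{eClassAverage}) follows from Cauchy--Schwarz and Lemma \ref{lHom}.

\subsection*{Step 4: Periodicity}
To prove (C), we must compare the values of $m_\psi$ in different degrees. We do so by patching, which is the usual way to control the Galois action on concatenated covers; compare \cite{Seguin, LL1}. For squarefree $\ff$, let $\Phi_\ff$ be the set of framed covers lying above $Q_\ff$.

\begin{lemma}
\label{lGlue}
Let $\ff$ be squarefree of any degree $\bn$. For each $c \in \cM$, choose a split prime $\fp_c$ of colour $c$ and of large degree, in such a way that $\ff \prod_c \fp_c$ is squarefree. Put $\ff' := \ff \prod_c \fp_c^E$. Then there is a Frobenius-equivariant map $\Phi_\ff \to Q_{\ff'}$. If $\min_c n_c \geq e n_0$, then it induces a surjection $Q_\ff \to Q_{\ff'}$.
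\end{lemma}

\begin{proof}
We may assume that $q \geq E$, and we fix distinct $b_1, \dots, b_E \in \F_q$. Take a framed cover $Y \in \Phi_\ff$. At each root $x$ of the prime below $\fp_c$, the lift $\fp_c$ prescribes an element $g \in C_c$ and a point of $Y/N$ above $x$. Choose a point of $Y$ above the latter.

Attach to $\mathbb{P}^1$ a line with coordinate $t'$ by identifying $t' = \infty$ with $x$. On this line take the cyclic cover
\[
v^{\#I_c} = \prod_{i=1}^E (t' - b_i),
\]
and induce it to $G$ so that $g$ is the inertia generator at the ramification points of the original component. We use these points as framings. Glue the induced cover to $Y$ by identifying the point $v/t'^{E/\#I_c} = 1$ above $t' = \infty$ with the chosen point.

Doing this at every $x$ gives a tame cover of a nodal curve, \'etale at the nodes. The nodal curve is the special fibre of a blow-up of $\mathbb{P}^1$ over $\overline{\F}_q[[\sigma]]$, with $t = x + \sigma t'$. The cover lifts uniquely to this blow-up \cite{Wewers}. Its generic fibre is a point of $\Phi$ over $\overline{\F}_q((\sigma))$, with new branch points $x + \sigma b_i$. Since $Q$ is finite \'etale over $\cS^+$, the image of this point in $Q$ specialises to a point of $Q_{\ff'}$. The construction commutes with Frobenius, acting on $Y$ together with the chosen points.

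The same construction works over the Witt vectors. Hence, in terms of words, it inserts one cluster of length $E$ for each $x$. Changing a chosen point translates the cluster by an element of $N$. Every colour in $\cM$ is represented by a letter $y$ outside this cluster. Translating the cluster by $\gamma^{-1}$, looping it around $y$ and translating back is an element of $\cT$, and it translates the cluster by $\gamma (\partial y) \gamma^{-1}$. These elements generate $N$. So the point of $Q_{\ff'}$ is independent of the choices, and we obtain the required map. A motion of the old branch points carries a glued cover to a glued cover. Therefore the map factors through $Q_\ff$ and commutes with $\GG^0_\by$.

Suppose now that $\min_c n_c \geq e n_0$. Then the map is $A$-equivariant by Lemma \ref{lAbelian}, so it suffices to meet each $A$-orbit of $Q_{\ff'}$. From any word representing a point of $Q_{\ff'}$, we can split off the required number of clusters of length $E$ in each class. We can then give them the required labels and $N$-orbits. The remaining word is balanced and generates $G$, so it can be moved by $\GG^0$ into $\Phi_\ff$. This produces a point of the image in the given orbit.
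\end{proof}

For fixed $\psi$, the size of $Q_\ff$ depends only on $\bn$. In each residue class modulo $M_0$, choose a squarefree $\ff$ with $\min_c n_c \geq e n_0$ for which this size is least. By Lemma \ref{lGlue}, the same size occurs for all $\bn$ in the class with $\min_c n_c$ large enough. For such $\bn$, the surjections of Lemma \ref{lGlue} are therefore bijections, and $m_\psi([\ff]) = m_\psi([\ff'])$.

If $[\ff_1] \equiv [\ff_2] \bmod \cA'$, then we can choose the degrees of the split primes so that $[\ff_1'] = [\ff_2']$. Hence, on squarefree $\ff$ with all degrees large, $m_\psi$ is given by a function $\overline{m}_\psi$ on the finite group $\cA/\cA'$. By (\ref{eModel}) and Lemma \ref{lSD}, the formula in (C) holds with
\[
\lambda_\bs(\bn) := \sum_\psi C_\psi \sum_{\substack{x \in \cA^\cD \\ \deg x = \bn}} \overline{m}_\psi(x),
\]
which is periodic modulo $M_0$.

If $\Sigma(\bn, \bs) > 0$, then $\Phi_\ff$ has a fixed point for some $\psi$ and some $\ff$ of degree $\bn$ and positive mass. Lemma \ref{lGlue} gives $m_\psi([\ff']) > 0$ for every choice of $\ff'$. So $\overline{m}_\psi([\ff]) > 0$, and $\lambda_\bs(\bn) > 0$.

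Finally, let $\cM = \cC$ and let $\varphi_\infty$ be trivial. Apply the construction of Lemma \ref{lGlue} with $\ff = 1$ to the trivial cover $G \times \mathbb{P}^1$, always gluing on the identity sheet. These choices are fixed by Frobenius. The monodromy group of the result meets every conjugacy class, so it is $G$ by Jordan's theorem. We obtain a fixed point of $Q_{\ff'}$, and thus $\lambda_1(\mathbf{0}) > 0$. This completes the proof of Proposition \ref{pKey}.

\subsection*{Step 5: Dominance and convergence}
Fix $\varphi_\infty$ with image in $\cD$, and let $h_\infty$ be its contribution to $h$. We sum over all $(n_c)_{c \in \cC}$ with $h_\infty + \sum_c \wt(c) n_c = n$. Writing $r_1 := \sum_{c \notin \cC_0} n_c$, we have
\[
\sum_{c \in \cC} n_c \leq \frac{n - r_1}{a}.
\]
So the terms with $r_1 > (\log n)^2$ are negligible by Lemma \ref{lTrace}. For each of the other terms we take
\[
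\cM := \{c \in \cC_0 : n_c \geq (\log n)^4\}.
\]
This set is non-empty for large $n$, and $r \ll (\log n)^4$. By (A) we may replace $\Sigma$ by $\Sigma^0$. By (B), a set $\cM \neq \cC_0$ contributes
\[
\ll q^{n/a} (\log n)^{O(1)} n^{-1 + \sum_{c \in \cM} z_c} = o\big(q^{n/a} n^{b(\cD) - 1}\big),
\]
since every $z_c$ is positive. For $\cM = \cC_0$, the terms with a given $r$ contribute
\[
\ll q^{-r/a} (r+1)^{O(1)} \cdot q^{n/a} n^{b(\cD) - 1}.
\]
The first factor is summable in $r$, so by dominated convergence we may fix $\bs$.

Put $h(\bs) := \sum_c \wt(c) \deg s_c$ and $n' := (n - h_\infty - h(\bs))/a$. Let $\overline{\lambda}_\bs(n')$ be the mean of $\lambda_\bs$ over the residue classes with $|\bn| \equiv n' \bmod M_0$, or $0$ if $n' \notin \Z$. By (C) and Dirichlet's integral,
\[
\sum_{\substack{|\bn| = n' \\ \min_c n_c \geq (\log n)^4}} \Sigma^0(\bn, \bs) = \left( \overline{\lambda}_\bs(n') \frac{\prod_{c \in \cC_0} \Gamma(z_c)}{\Gamma(b(\cD))} + o(1) \right) q^{n'} \Big( \frac{n}{a} \Big)^{b(\cD) - 1}.
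\]
This proves the asymptotic formula, with
\begin{equation}
\label{eKappa}
\kappa_\cD(n) = a^{1 - b(\cD)} \frac{\prod_{c \in \cC_0} \Gamma(z_c)}{\Gamma(b(\cD))} \sum_{\varphi_\infty} \int 1_\cD(\bs) \, q^{-(h_\infty + h(\bs))/a} \, \overline{\lambda}_\bs(n') \, d\bs,
\end{equation}
where $\bs$ now runs over all degrees. The function $\kappa_\cD$ has period $M$.

If $Z(n, \cD)$ counts some $\varphi$, then the term of (\ref{eKappa}) belonging to $\varphi$ is positive by (C). It only remains to produce one $G$-extension with $D_v \in \cD$ for all $v$. Take $\cM = \cC$ and $\varphi_\infty$ trivial, and let all $n_c$ be the same large multiple of $M_0$. Then (A) and (C) give $\Sigma(\bn, 1) > 0$. \qed

\section{\texorpdfstring{Proof of Theorem \ref{tFail}}{Counting the failures}}
By Lemma \ref{lCriterion} and inclusion--exclusion, the number of failures with $h(\varphi) = n$ is
\[
\sum_{\varnothing \neq S \subseteq \fX - \{0\}} (-1)^{\#S + 1} Z\Big(n, \bigcap_{\beta \in S} \cD_\beta\Big).
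\]
Each intersection is a family with exponent at most $b^*$. So Theorem \ref{tMain} gives the asymptotic formula, with a function $\kappa^*$ of period $M$. Choose $\beta \neq 0$ with $b(\cD_\beta) = b^*$. There are at least $Z(n, \cD_\beta)$ failures, so $\kappa^* \geq \kappa_{\cD_\beta}$. In particular, $\kappa^*$ is non-negative and not identically zero. \qed

\section{\texorpdfstring{Proof of Theorem \ref{tDensity}}{The density}}
Apply Theorem \ref{tMain} to the family of all subgroups. On the given residue class, the denominator of (\ref{eLimit}) is asymptotic to a positive multiple of $q^{n/a} n^{\#\cC_0 - 1}$. The limit therefore exists by Theorem \ref{tFail}, or trivially if $\fX = 0$.

We have $b(\cD_\beta) = \#\cC_0$ exactly when $\beta \in \fX_{\min}$. Thus the limit is $1$ if $\fX_{\min} = 0$. Otherwise it is less than $1$ on every class where $\kappa^*$ is positive. Each decomposition group is cyclic or conjugate to some $\langle g_c, \gamma \rangle$ with $\gamma \in V_c$. So if $\fX_{\mathrm{all}} \neq 0$, then every $G$-extension fails the HNP.

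Suppose finally that $\fX_{\mathrm{all}} = 0$, and let $\varphi_0$ be a $G$-extension with $h(\varphi_0)$ in the given class. Apply Proposition \ref{pKey} with $\cM = \cC$, taking $\varphi_\infty$ from $\varphi_0$. We take $\bn$ to be the degrees of $\varphi_0$, each increased by the same large multiple of $M$. Parts (A) and (C) give $\gg q^{|\bn|}$ extensions with these data. For each $\beta \neq 0$, some $z_c(\cD_\beta)$ is less than $1$, so only $o(q^{|\bn|})$ of them fail the HNP. Hence there is an extension $\varphi_1$ that satisfies the HNP and has $h(\varphi_1) \equiv h(\varphi_0) \bmod M$.

Now take $\cM = \cC_0$, and consider the extensions with the same $\varphi_\infty$ and $\bs$ as $\varphi_1$. They have positive density in our residue class, since their term in (\ref{eKappa}) is positive. Suppose that one of them fails the HNP, and let $\beta \neq 0$ be as in Lemma \ref{lCriterion}. If $\beta$ were in $\fX_{\min}$, then it would also vanish on all decomposition groups of $\varphi_1$, which is impossible. So $b(\cD_\beta) < \#\cC_0$, and these failures have density zero. We conclude that the limit (\ref{eLimit}) is positive. \qed

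\end{document}
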